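\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}\newtheorem{Def}{Definition}
\theoremstyle{plain}\newtheorem{Th}{Theorem}
\theoremstyle{plain}\newtheorem{Le}{Lemma}
\theoremstyle{plain}\newtheorem{Cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the Littlewood--Paley--Rubio de Francia
inequality in Morrey--Campanato spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osipov extended the Littlewood--Paley inequality for arbitrary intervals to
$\BMO$ and H\"older classes by means of a pointwise estimate for
Morrey--Campanato maximal functions. We give a short self-contained proof of
his theorem in its full form. The intervals are not decomposed: their
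disjointness is used only through Plancherel's theorem with a power weight.
\end{abstract}

\section{History}

Let $\Delta_m=[a_m,b_m]$ be pairwise disjoint intervals on the line.
Rubio de Francia~\cite{Ru} showed that
\begin{equation}\label{RF}
  \Big\|\Big(\sum_m\big|(\widehat f\chi_{\Delta_m})^\vee\big|^2\Big)^{1/2}
  \Big\|_{L^p}\le C_p\|f\|_{L^p},\qquad 2\le p<\infty,
\end{equation}
uniformly over all such families. The dual inequality was carried to the
exponent~$1$ by Bourgain~\cite{Bo}, and to all smaller positive exponents by
Kislyakov and Parilov~\cite{KiPa}.

A counterpart of~\eqref{RF} for $\BMO$ and H\"older classes was found by
Osipov~\cite{Os}. Here each multiplier $\chi_{\Delta_m}$ is split into two
parts with one jump each, and the jump is moved to the origin by a modulation.
The resulting operators satisfy a pointwise estimate in terms of maximal
functions that measure smoothness. Malinnikova and Osipov~\cite{MaOs} later
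applied a version of this estimate for smooth multipliers to Triebel--Lizorkin
and Besov spaces. Another approach to pointwise bounds for the square function
in~\eqref{RF}, through local orthogonality and sparse operators, was developed
in~\cite{DFPR}.

As far as we know, the only available proof of Osipov's theorem is the original
one, which refines the method of~\cite{Ru,KiPa}. Below we derive the theorem
from a weighted orthogonality inequality and two routine scalar estimates. The
references serve only for attribution; none of their results is used in the
proof.

\section{Preliminaries}

We write $\widehat f(\xi)=\int f(x)e^{-2\pi\ii x\xi}\,dx$ and denote the
Schwartz class by~$\mathcal S$. All intervals are bounded and have positive
length, and $\|\cdot\|_p$ is the norm in $L^p(\R)$. The symbol $\mathcal P_r$
stands for the polynomials of degree less than~$r$; in particular,
$\mathcal P_0=\{0\}$.

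\paragraph{Maximal functions.}
We follow the conventions of~\cite{Os}; see~\cite{DeSh,KiKr} for the general
theory.

\begin{Def}
For a finite or countable family $h=\{h_m\}$ of measurable functions, put
\begin{gather*}
  E_r(h,I)=\inf_{P_m\in\mathcal P_r}
  \Big(\sum_m\int_I|h_m-P_m|^2\Big)^{1/2},\\
  M_{r,2,s}h(x)=\sup_{I\ni x}|I|^{-s-1/2}E_r(h,I).
\end{gather*}
A single function is regarded as a family with one member.
\end{Def}

No summability in $m$ is imposed on $\{h_m\}$ or $\{P_m\}$. The polynomials
are chosen independently of one another, so
\begin{equation}\label{Comp}
  E_r(h,I)^2=\sum_m E_r(h_m,I)^2.
\end{equation}
The quantity $E_r(h,I)$ is subadditive in~$h$, does not exceed
$\|h\|_{L^2(I,l^2)}$, and is unchanged when polynomials in $\mathcal P_r$ are
added to the components of~$h$.

\paragraph{Morrey--Campanato spaces.}
These are defined by the seminorms $\|h\|_{r,2,s}=\sup_x M_{r,2,s}h(x)$. For
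$r=1$ we get $\BMO$ when $s=0$, and the H\"older class of order $s$ when
$0<s\le1$.

\section{Main result and its discussion}

Let $\Delta_m=[a_m,b_m]$, $m\in\mathcal M$, be a finite or countable family of
pairwise disjoint intervals with $0\notin(a_m,b_m)$, and let $l_m=b_m-a_m$.
Take $\psi^1,\psi^2\in C^\infty([0,1])$ such that
$$
  \supp\psi^1\subset\big[0,\tfrac23\big],\qquad
  \supp\psi^2\subset\big[\tfrac13,1\big],\qquad
  \psi^1+\psi^2=1\ \text{ on }[0,1],
$$
and let both functions be zero outside $[0,1]$. For $\sigma=1,2$, put
$$
  \psi^\sigma_m(\xi)=\psi^\sigma\Big(\frac{\xi-a_m}{l_m}\Big),
  \qquad c^1_m=a_m,\qquad c^2_m=b_m.
$$
The parameters are integers $i\ge0$, $r\ge1$ and a real number $s$ with
$$
  -\tfrac12<s\le i,\qquad r>\max\{s,i-1\}.
$$
Constants denoted by $C$ depend only on $r$, $s$, $\psi^1$, and $\psi^2$.

\begin{Th}[Osipov {\cite[Theorem~2]{Os}}]\label{Main}
For $\sigma=1,2$, there are functions $\psi^\sigma_{m,\nu}\in\mathcal S$,
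$m\in\mathcal M$, $\nu\in\mathbb N$, with the following properties.
\begin{enumerate}
\item[\textup{1)}] For each $m$, we have
$\psi^\sigma_{m,\nu}\to\psi^\sigma_m$ in $L^2(\R)$ as $\nu\to\infty$.
\item[\textup{2)}] If $f$ is measurable and $M_{i,2,s}f$ is finite at some
point, then there are polynomials $p^\sigma_{m,\nu}\in\mathcal P_r$ and a
function $\widetilde S^\sigma f\in L^2_{\mathrm{loc}}(\R,l^2)$ such that
$$
  \Big\{e^{-2\pi\ii c^\sigma_m x}
  \big(\widehat f\psi^\sigma_{m,\nu}\big)^\vee(x)
  -p^\sigma_{m,\nu}(x)\Big\}_{m\in\mathcal M}
  \longrightarrow\widetilde S^\sigma f
$$
in $L^2(I,l^2)$ for every interval~$I$.
\item[\textup{3)}] For every such $f$, at every point of the line,
$$
  M_{r,2,s}(\widetilde S^\sigma f)\le C\,M_{i,2,s}f.
$$
\end{enumerate}
\end{Th}

Taking suprema gives
$\|\widetilde S^\sigma f\|_{r,2,s}\le C\|f\|_{i,2,s}$. For square integrable
functions the limit procedure can be omitted.

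\begin{Cor}[{\cite[Theorem~1]{Os}}]\label{L2}
Let $f\in L^2(\R)$ and
$S^\sigma f(x)=\big\{e^{-2\pi\ii c^\sigma_m x}
(\widehat f\psi^\sigma_m)^\vee(x)\big\}_{m\in\mathcal M}$. Then
$M_{r,2,s}(S^\sigma f)\le C\,M_{i,2,s}f$ everywhere.
\end{Cor}

\paragraph{Comparison with Osipov's argument.}
In~\cite{Os}, each $\Delta_m$ is cut into a lacunary sequence of pieces. These
are covered by dilated dyadic intervals, which are then sorted into disjoint
subfamilies. The operator becomes a composition of three vector-valued singular
integrals. Each factor needs its own kernel estimate, and the shifts of the
pieces must be tracked throughout.

We make no such decomposition. We test the oscillation on an interval against
functions $h_m$ with vanishing moments. The adjoint operator sends $\{h_m\}$ to
a sum of functions with disjoint spectra, and we estimate this sum in $L^2$
with a growing power weight. The summands are almost orthogonal in that space,
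and the shifts do not affect their norms. What is left is a bound for one
scalar convolution. The same computation yields the convergence in
assertion~2).

\paragraph{Origin of the ingredients.}
Estimating the image of an atom in a weighted $L^2$-norm is the molecular method
of Coifman, Taibleson, and Weiss~\cite{CoWe,TaWe}. Lemma~\ref{Growth} is a
standard growth estimate (compare \cite{FeSt,KiKr,Os}). The proof of
Lemma~\ref{Orth} rests on the classical description of Sobolev norms by
differences, whose use for power weights goes back at least to
Hirschman~\cite{Hi}. For the weights $|x|^\alpha$, $0<\alpha<1$, the inequality
of that lemma is essentially dual to a result of Rubio de Francia~\cite{Ru2},
reproved by Carbery~\cite{Car}; see the introduction of~\cite{DFPR}. We claim
no novelty for these devices. Our observation is that the same orthogonality,
used with exponents beyond the Muckenhoupt range, replaces the whole
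decomposition described above.

\section{Orthogonality with a power weight}

We begin with two reductions. Since $i\le r$, we have
$M_{r,2,s}f\le M_{i,2,s}f$. Hence it suffices to prove Theorem~\ref{Main} with
$M_{r,2,s}f$ in place of $M_{i,2,s}f$, for $s<r$. Next, put $\psi=\psi^1$. We
use only the following properties of this function:
\begin{equation}\label{Psi}
  \psi\in C^\infty([0,\infty)),\qquad
  \psi=1\text{ on }\big[0,\tfrac13\big],\qquad
  \psi=0\text{ outside }\big[0,\tfrac23\big].
\end{equation}
The function $\psi^2(1-\xi)$ also has them. Therefore the case $\sigma=2$
follows from the case $\sigma=1$, applied to $\psi^2(1-\xi)$, the function
$f(-x)$, and the intervals $[-b_m,-a_m]$. From now on, $\sigma=1$.

Put
$$
  \delta=\tfrac12\min\{1,r-s\},\qquad N=r+\tfrac12-\delta,\qquad
  w(x)=\big(1+|x|^{2N}\big)^{1/2}.
$$
Then $0<\delta\le\frac12$ and
\begin{equation}\label{N}
  \max\{s,r-1\}+\tfrac12<N<r+\tfrac12.
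\end{equation}

\begin{Le}\label{Orth}
Let $\{u_m\}$ be a finite family in $\mathcal S$ whose Fourier transforms have
pairwise disjoint supports. Then
$$
  \Big\|w\sum_m u_m\Big\|_2^2\le(r+2)\sum_m\|wu_m\|_2^2.
$$
\end{Le}

\begin{proof}
For $t>0$, let $q_t(x)=(e^{2\pi\ii tx}-1)^{r+1}$. The number
$\widehat{q_tu_m}(\xi)$ is a linear combination of the values of
$\widehat u_m$ at the points $\xi-jt$, $0\le j\le r+1$. Each of these $r+2$
points lies in at most one of the supports. So, for a fixed~$\xi$, at most
$r+2$ of the numbers $\widehat{q_tu_m}(\xi)$ are nonzero. The Cauchy--Schwarz
inequality and Plancherel's theorem give
$$
  \int_\R\Big|\sum_m u_m\Big|^2|q_t|^2\le(r+2)\sum_m\int_\R|u_m|^2|q_t|^2.
$$
By a change of variable,
$$
  \int_0^\infty|q_t(x)|^2\,\frac{dt}{t^{1+2N}}=c\,|x|^{2N},
$$
where $0<c<\infty$ because $0<N<r+1$. Integrating the previous inequality
against $t^{-1-2N}dt$, we may thus replace $|q_t|^2$ in it by $|x|^{2N}$. It
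remains to add the identity $\|\sum u_m\|_2^2=\sum\|u_m\|_2^2$.
\end{proof}

\section{Operators with smooth multipliers}

We need two scalar estimates, both proved in Section~\ref{Last}. The first
says that the weight $w$ grows fast enough, and the second that it does not
grow too fast.

\begin{Le}\label{Growth}
Let $x_0\in[-1,1]$ and $\mu=M_{r,2,s}f(x_0)<\infty$. Then
$\|(f-P)/w\|_2\le C\mu$ for some $P\in\mathcal P_r$.
\end{Le}

\begin{Le}\label{Decay}
Put $K=(\overline\psi)^\vee$ and $K_l(x)=lK(lx)$ for $l>0$. If $h\in L^2(\R)$
vanishes outside $[-1,1]$ and is orthogonal to $\mathcal P_r$, then
$$
  \|w\,(K_l*h)\|_2\le C\min\{1,l\}^\delta\,\|h\|_2.
$$
\end{Le}

Suppose $M_{r,2,s}f$ is finite at some point. By Lemma~\ref{Growth} (after a
translation) and~\eqref{N}, we have $f/w\in L^2(\R)$. Thus $f$ is a tempered
distribution, and its convolutions with Schwartz functions are smooth functions
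given by absolutely convergent integrals.

Choose arbitrary numbers $\alpha_m,\beta_m\in(0,l_m]$ and put
$$
  \varphi_m(\xi)=\psi(\xi/\alpha_m)-\psi(\xi/\beta_m).
$$
By~\eqref{Psi}, the two terms cancel near the origin, so $\varphi_m$ is smooth
and has compact support in $(0,l_m)$. Define $Tf=\{T_mf\}_{m\in\mathcal M}$ by
\begin{equation}\label{T}
\begin{aligned}
  T_mf(x)&=e^{-2\pi\ii a_mx}
  \big(\widehat f\,\varphi_m(\cdot-a_m)\big)^\vee(x)\\
  &=\int_\R\varphi_m^\vee(x-y)\,e^{-2\pi\ii a_my}f(y)\,dy.
\end{aligned}
\end{equation}

\begin{Le}\label{Key}
Let $\mu=M_{r,2,s}f(x_0)<\infty$, and let $\varepsilon\in(0,\infty]$ be an
upper bound for all the numbers $\alpha_m$ and $\beta_m$. Then, for every
interval $I\ni x_0$,
$$
  E_r(Tf,I)\le C\min\{1,\varepsilon|I|\}^\delta\,|I|^{s+1/2}\mu.
$$
\end{Le}

\begin{proof}
Write $I=[z-\lambda,z+\lambda]$ and substitute $z+\lambda x$, $z+\lambda y$
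for $x$, $y$ in~\eqref{T}. We obtain an operator of the same form acting on
$f(z+\lambda\,\cdot)$, up to constant unimodular factors in the components.
The numbers $a_m$, $b_m$, $\alpha_m$, $\beta_m$, $\varepsilon$ are multiplied
by~$\lambda$, the number $\mu$ by~$\lambda^s$, and $E_r(Tf,I)$
by~$\lambda^{-1/2}$. So we may assume that $I=[-1,1]$. By~\eqref{Comp}, we may
also assume that $\mathcal M$ is finite.

Let $Q_m\in\mathcal P_r$ be the best approximation to $T_mf$ in $L^2(I)$, and
let $h_m=(T_mf-Q_m)\chi_I$. Then $h_m$ is orthogonal to $\mathcal P_r$, and
the finite number $E=E_r(Tf,I)$ satisfies
$$
  E^2=\sum_m\|h_m\|_2^2=\sum_m\int_\R T_mf\,\overline{h_m}
  =\int_\R f\,\overline u.
$$
The last equality comes from~\eqref{T} and Fubini's theorem, with
$$
  u=\sum_m u_m,\qquad
  u_m(y)=e^{2\pi\ii a_my}\big((K_{\alpha_m}-K_{\beta_m})*h_m\big)(y);
$$
here we have used that
$\overline{\varphi_m^\vee(-t)}=K_{\alpha_m}(t)-K_{\beta_m}(t)$.

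The function
$\widehat u_m(\xi)=\overline{\varphi_m(\xi-a_m)}\,\widehat h_m(\xi-a_m)$ is
smooth and has compact support in $(a_m,b_m)$. These intervals are disjoint,
so Lemmas~\ref{Orth} and~\ref{Decay} yield
$$
  \|wu\|_2^2\le(r+2)\sum_m\|wu_m\|_2^2
  \le C\min\{1,\varepsilon\}^{2\delta}E^2.
$$
Since $0\notin(a_m,b_m)$ for all $m$, the function $\widehat u$ vanishes near
the origin. Hence the Schwartz function $u$ is orthogonal to all polynomials.
Taking $P$ from Lemma~\ref{Growth}, we get
$$
  E^2=\int_\R(f-P)\,\overline u\le\|(f-P)/w\|_2\,\|wu\|_2
  \le C\mu\min\{1,\varepsilon\}^\delta E,
$$
and the lemma follows.
\end{proof}

\section{Conclusion of the proof}

Put $\varepsilon_{m,\nu}=\min\{l_m,1/\nu\}$ and
$$
  \psi^1_{m,\nu}(\xi)=\psi\Big(\frac{\xi-a_m}{l_m}\Big)
  -\psi\Big(\frac{\xi-a_m}{\varepsilon_{m,\nu}}\Big).
$$
These functions belong to $\mathcal S$, and
$\|\psi^1_m-\psi^1_{m,\nu}\|_2=\varepsilon_{m,\nu}^{1/2}\|\psi\|_2\to0$. This
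is assertion~1).

Let $T^\nu$ be the operator~\eqref{T} with $\alpha_m=l_m$ and
$\beta_m=\varepsilon_{m,\nu}$; its multipliers are the functions
$\psi^1_{m,\nu}$. For $\nu'\ge\nu$, the difference $T^{\nu'}-T^\nu$ is again
of the form~\eqref{T}, now with $\alpha_m=\varepsilon_{m,\nu}$ and
$\beta_m=\varepsilon_{m,\nu'}$, both at most $1/\nu$. Therefore, whenever
$x\in I$ and $M_{r,2,s}f(x)<\infty$, Lemma~\ref{Key} gives
\begin{align}
  E_r(T^\nu f,I)&\le C\,|I|^{s+1/2}M_{r,2,s}f(x),\label{Bound}\\
  E_r(T^{\nu'}f-T^\nu f,I)&\le
  C\,(|I|/\nu)^\delta\,|I|^{s+1/2}M_{r,2,s}f(x).\label{Cauchy}
\end{align}

For $v\in L^2_{\mathrm{loc}}(\R)$, let $\Pi v\in\mathcal P_r$ be the best
approximation to $v$ in $L^2([0,1])$. We set
$$
  p^1_{m,\nu}=\Pi T^\nu_mf,\qquad
  G_\nu=\{T^\nu_mf-p^1_{m,\nu}\}_{m\in\mathcal M}.
$$
Take any interval $I$ that contains $[0,1]$ and a point where $M_{r,2,s}f$ is
finite. The linear map $v\mapsto v-\Pi v$ is bounded on $L^2(I)$ and
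annihilates $\mathcal P_r$. Hence
$\|v-\Pi v\|_{L^2(I)}\le C_IE_r(v,I)$, with $C_I$ depending only on $I$
and~$r$. Squaring and summing over the components, we obtain
\begin{align*}
  \|G_\nu\|_{L^2(I,l^2)}&\le C_IE_r(T^\nu f,I),\\
  \|G_{\nu'}-G_\nu\|_{L^2(I,l^2)}&\le C_IE_r(T^{\nu'}f-T^\nu f,I).
\end{align*}
By~\eqref{Bound} and~\eqref{Cauchy}, $\{G_\nu\}$ is a Cauchy sequence in
$L^2(I,l^2)$. Every interval lies in such an $I$, so the limit defines a
function $\widetilde S^1f\in L^2_{\mathrm{loc}}(\R,l^2)$. This is
assertion~2).

Finally, for every interval $I$,
$$
  E_r(\widetilde S^1f,I)\le\|\widetilde S^1f-G_\nu\|_{L^2(I,l^2)}
  +E_r(T^\nu f,I).
$$
Letting $\nu\to\infty$ and using~\eqref{Bound}, we get assertion~3) at every
point where $M_{r,2,s}f$ is finite. At the other points there is nothing to
prove.\qed

\paragraph{Proof of Corollary~\ref{L2}.}
We may assume that $M_{i,2,s}f$ is finite somewhere. Since $f\in L^2$,
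assertion~1) shows that
$\widehat f\psi^\sigma_{m,\nu}\to\widehat f\psi^\sigma_m$ in $L^1$, so the
inverse Fourier transforms converge uniformly. By assertion~2), the polynomials
$p^\sigma_{m,\nu}$ then converge in $L^2_{\mathrm{loc}}$ to the $m$th component
of $S^\sigma f-\widetilde S^\sigma f$. This component must belong to
$\mathcal P_r$, whence
$M_{r,2,s}(S^\sigma f)=M_{r,2,s}(\widetilde S^\sigma f)$.\qed

\section{Growth and decay conditions}\label{Last}

\paragraph{Proof of Lemma~\ref{Growth}.}
For $q\in\mathcal P_r$ and $R>0$, we have
\begin{equation}\label{Poly}
  \big\||x|^{-N}q\big\|_{L^2(|x|>R)}\le CR^{-N}\|q\|_{L^2([-R,R])}.
\end{equation}
Indeed, the left-hand side is finite because $N>r-\frac12$. For $R=1$ the
inequality holds because $\mathcal P_r$ is finite-dimensional, and the general
case follows by dilation.

For $j\ge0$, let $I_j=[-2^j,2^j]$, and let $P_j\in\mathcal P_r$ be the best
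approximation to $f$ in $L^2(I_j)$. Since $x_0\in I_j$, we have
$\|f-P_j\|_{L^2(I_j)}\le C2^{j(s+1/2)}\mu$. For $j\ge1$, the triangle
inequality gives the same bound for $\|P_j-P_{j-1}\|_{L^2(I_{j-1})}$. Now use
the pointwise identity
$$
  f-P_0=(f-P_0)\chi_{I_0}+\sum_{j\ge1}
  \Big[(f-P_j)\chi_{I_j\setminus I_{j-1}}
  +(P_j-P_{j-1})\chi_{\R\setminus I_{j-1}}\Big].
$$
Divide it by $w\ge\max\{1,|x|^N\}$ and apply~\eqref{Poly} with $R=2^{j-1}$ to
the polynomials $P_j-P_{j-1}$. This gives
$$
  \|(f-P_0)/w\|_2\le C\mu\sum_{j\ge0}2^{j(s+1/2-N)},
$$
and the series converges by~\eqref{N}.\qed

\paragraph{Proof of Lemma~\ref{Decay}.}
Let $\|h\|_2=1$, so that $\|\widehat h\|_\infty\le\|h\|_1\le\sqrt2$. By
Plancherel's theorem,
$$
  \|K_l*h\|_2^2=\int_0^l|\psi(\xi/l)|^2|\widehat h(\xi)|^2\,d\xi
  \le C\min\{1,l\}\le C\min\{1,l\}^{2\delta}.
$$
This takes care of the region $|x|\le2$, where $w$ is bounded.

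Next, $K^{(r)}(x)=\int_0^1\rho(\xi)e^{2\pi\ii x\xi}\,d\xi$ with
$\rho(\xi)=(2\pi\ii\xi)^r\,\overline{\psi(\xi)}$. The function $\rho$ is
smooth on $[0,1]$, vanishes near~$1$, and has a zero of order $r$ at the
origin. So $r$ integrations by parts produce no boundary terms, and one more
gives $|K^{(r)}(x)|\le C|x|^{-r-1}$. Since $K^{(r)}$ is also bounded,
$$
  |K_l^{(r)}(x)|\le C\min\{l,1/|x|\}^{r+1}.
$$
In the integral $\int_{-1}^1K_l(x-t)h(t)\,dt$ we may subtract from $K_l(x-t)$
its Taylor polynomial in $t$ of degree $r-1$ at $t=0$. For $|x|\ge2$ this
yields
$$
  |K_l*h(x)|\le C\sup_{|t|\le1}|K_l^{(r)}(x-t)|\le C\min\{l,1/|x|\}^{r+1}.
$$
Consequently,
$$
  \int_{|x|\ge2}w^2\,|K_l*h|^2\,dx
  \le C\int_{|x|\ge2}|x|^{2N}\min\{l,1/|x|\}^{2r+2}\,dx.
$$
Since $2N-2r-2=-1-2\delta$, the last integral is at most
$\int_{|x|\ge2}|x|^{-1-2\delta}dx\le C$. After extending the integration to
$\R$ and substituting $x=y/l$, we see that it is also at most
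$$
  l^{2\delta}\int_\R|y|^{2N}\min\{1,1/|y|\}^{2r+2}\,dy\le Cl^{2\delta}.
$$
Together, these two bounds prove the lemma.\qed

\end{document}
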